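# The Complexity of Perfect Sampling for Hawkes Networks and Queues with Hawkes Arrivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we determine when the steady state of a large nonlinear Hawkes network, and of a single-server queue fed by it, can be simulated in polynomial time. The rate function $\psi$ is bounded, monotone, Lipschitz and piecewise smooth, and the kernel has a light tail. We give a perfect sampling algorithm with polynomial expected running time in two cases: when the interaction matrix has spectral radius at most one, and when the network is excitatory, of any strength, and $\psi(x)/x$ is nonincreasing. We then prove that both conditions are sharp. Beyond either of them, it is PSPACE-hard to approximate even one stationary rate within a constant. This holds for every such rate function and kernel, and for networks with no inhibition.

## 1 Introduction

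Order flows, neural spike trains and customer arrivals are often modeled by networks of Hawkes processes, in which an event at one node changes the event rates at other nodes. The stationary law of such a network is rarely explicit once the rates are nonlinear, and neither is the steady state of a queue that it feeds. One therefore turns to simulation, and ideally to perfect sampling, which has no initialization bias.

For linear Hawkes processes, Møller and Rasmussen [20] obtained a perfect sampler from the cluster representation. Chen [7] gave one with finite expected cost and used it to sample the Hawkes/GI/1 queue. Chen and Wang [8] treated linear networks. For nonlinear networks, the algorithms in [12, 14, 23] explore the past of an event, under conditions that keep this exploration subcritical. Yet a finite network with bounded Lipschitz rates has a unique stationary law however strong its interactions are [6]. It is thus natural to ask whether weak interaction is a limitation of the known algorithms or of the problem.

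In this paper, we answer this question by two classifications, stated in Theorem 3. The first concerns the spectral radius that appears in the stability condition of Brémaud and Massoulié [6]. Up to and including radius one, perfect sampling takes polynomial expected time. For every bound above one, approximating the steady state is PSPACE-hard, even without inhibition. The second concerns networks with arbitrary nonnegative weights and background inputs, and a rate function with $\psi(0)>0$. They can be sampled perfectly in polynomial expected time if $\psi(x)/x$ is nonincreasing, and they are PSPACE-hard otherwise.

Our results are related to computational phase transitions for Gibbs measures [25]. PSPACE-hardness is known for estimating the convergence time of general Markov chains [2], for noisy dynamical systems [5] and for deterministic majority networks [11]. The closest work on Hawkes processes is by Baeumer and Kresin [1]. They show that stationarity is undecidable for unbounded rates, using inhibition and a built-in oscillator. Our hard networks have bounded rates and are monotone in the sense of Propp and Wilson [24]. Monotone Gibbs measures can be as hard as counting bipartite independent sets [9], but we know of no earlier PSPACE-hardness result for the steady state of a monotone particle system in continuous time.

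The hardness proof has two key steps. The first is to compute without a clock. An oscillator is not available, because cooperative differential equations have no attracting cycles [13]. We let the Poisson noise switch the variables of a quantified formula on and off, on a hierarchy of time scales. The second step is to control these time scales, although the lifetimes of metastable states are not known accurately for general $\psi$. We pass Poisson noise through a long, almost linear filter. Its output is nearly Gaussian, so its rare upward and downward excursions have matching exponents. On the algorithmic side, the main point is an extinction estimate that requires no strict contraction.

Section 2 describes the model. Section 3 presents the algorithm. Section 4 proves hardness and the classification, and Section 5 concludes. Four technical propositions are proved in the Appendices.

## 2 Model and Assumptions

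### 2.1 Hawkes Network

Fix a rate function $\psi:\mathbb R\to[0,\Lambda]$ and a probability density $f$ on $[0,\infty)$. A network on $n$ nodes is given by rational weights $w_{ij}$ and background inputs $b_i$, each written with at most $B$ bits. The conditional intensity of node $i$ is

$$\lambda_i(t)=\psi\Big(b_i+\sum_{j=1}^n w_{ij}\int_{(-\infty,t)}f(t-s)\,N_j(ds)\Big).\tag{1}$$

**Definition 1.** (Thinning Representation) The *candidates* $p=(t_p,i_p,u_p)$ are the points of a unit-intensity Poisson process on $\mathbb R\times\{1,\dots,n\}\times[0,2\Lambda]$. The stationary Hawkes network is a stationary point process $N$, adapted to a filtration in which the candidates are Poisson, whose events are the candidates with $u_p\le\lambda_{i_p}(t_p)$.

Marks above $\Lambda$ never produce events, but allowing them simplifies one estimate. For bounded Lipschitz $\psi$ and $f$ with finite mean, $N$ exists and its law is unique [6]. We write $\bar\lambda_1=E[\lambda_1(0)]$. With $L$ the best Lipschitz constant of $\psi$, the *interaction matrix* is $A=(L|w_{ij}|)$, and $\rho(A)$ is its spectral radius.

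### 2.2 Hawkes/M/1 Queue

The events of node 1 arrive at a single server with i.i.d. exponential service times of fixed rational rate $\mu>\Lambda$. Let $S$ be an independent Poisson process of rate $\mu$. By Loynes' construction [19], the stationary queue length is

$$Q_\infty=\max_{t\ge0}\{N_1(-t,0]-S(-t,0]\}.\tag{2}$$

The virtual waiting time $W_\infty$ is a sum of $Q_\infty$ independent service times. Rate conservation gives $P(W_\infty>0)=\bar\lambda_1/\mu$.

**Definition 2.** A class of networks is *tractable* if $N$ on $(-t_0,0]$, and also $W_\infty$, can be sampled exactly in expected time polynomial in $n$, $B$ and $t_0$. It is *hard* if there are constants $\lambda_-<\lambda_+$ such that distinguishing $\bar\lambda_1\le\lambda_-$ from $\bar\lambda_1\ge\lambda_+$ within the class is PSPACE-hard.

The count $N_1(-1,0]$ is dominated by a Poisson variable of mean $\Lambda$. So samples of this count, or of $W_\infty$, with a small constant error in total variation suffice to estimate $\bar\lambda_1$. For a hard class, such samples cannot be produced in polynomial expected time unless BPP = PSPACE.

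The following assumptions hold throughout.

**Assumption 1.** The function $\psi$ is nondecreasing, nonconstant, Lipschitz, and $C^2$ outside a finite set.

**Assumption 2.** The density $f$ is absolutely continuous on $[0,\infty)$, and $f(t)+|f'(t)|\le Ce^{-\theta t}$ almost everywhere, for some $\theta>0$.

**Assumption 3.** The bound $\Lambda$ is rational, and $\psi$ and $f$ can be evaluated in time polynomial in the length of the argument and the number of digits required.

Exponential and Erlang kernels are examples. Positive constants $c,C$ may change from line to line and depend only on the fixed data, never on the network.

## 3 Simulation Algorithms

### 3.1 Perfect Sampling of Hawkes Network

The intensity (1) depends on the infinite past, so we first need a bound on that past which can be simulated. The following proposition is an instance of the record-breaker technique, see [3, 4]. Its proof is given in Appendix A.

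**Proposition 1.** *Fix $\alpha,\eta>0$. In finite expected time one can generate a number $R$, all of whose moments are finite, and afterwards reveal any finite part of a rate-$\alpha$ Poisson process $\Pi$ on $(-\infty,0]$, in such a way that*
$$|\Pi(-t,0]-\alpha t|\le\eta t+R\quad\text{for all }t\ge0.$$
*The cost of revealing $(-t,0]$ is polynomial in $t$ and the number of points.*

We apply this with $\eta=\min\{\Lambda,(\mu-\Lambda)/3\}$ to $2n$ processes: the candidates of each node with marks in $[0,\Lambda]$, and those with marks in $(\Lambda,2\Lambda]$. From now on $R$ is the sum of the $2n$ resulting numbers. Then $E[R]\le Cn$, and $(-t,0]$ contains at most $R+4\Lambda nt$ candidates.

Let $\ell,J\ge1$ and $t\in(-J\ell,0]$. Summing Assumption 2 over unit intervals shows that ignoring all events before $t-\ell$ changes $\lambda_i(t)$ by at most

$$\delta=C_0\,2^B(R+nJ\ell)\,e^{-\theta\ell},\tag{3}$$

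for a suitable constant $C_0$. The algorithm is coupling from the past [24] with upper and lower bounding processes [15, 16].

**Algorithm 1** (Simulating $N$ on $(-t_0,0]$).

1. Generate $R$ and set $\ell=n+B$.
2. Set $J=\ell^7$. Reveal the candidates in $(-J\ell,0]$, keeping those already revealed. Split this interval into $J$ blocks of length $\ell$, and label the candidates in the oldest block *undecided*.
3. For each remaining candidate $p$, in time order, compute the minimum $x_p^-$ and the maximum $x_p^+$ of
$$b_{i_p}+\sum_{q:\,0<t_p-t_q\le\ell}w_{i_pi_q}f(t_p-t_q)\chi_q .$$
Here $\chi_q=1$ if $q$ is accepted, $\chi_q=0$ if $q$ is rejected, and $\chi_q$ ranges over $\{0,1\}$ if $q$ is undecided. Label $p$ *accepted* if $u_p\le\psi(x_p^-)$, *rejected* if $u_p>\psi(x_p^+)$, and *undecided* otherwise.
4. Return the accepted candidates in $(-t_0,0]$ if $\ell\ge t_0$, the last block has no undecided candidate, and no mark $u_p$ in Step 3 is within $\delta$ of $\psi(x_p^\pm)$. Otherwise increase $\ell$ by one and go to Step 2.

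In the cases of interest, the expected number of undecided candidates need not contract from one generation to the next. The next proposition shows that their random fluctuations still make them die out. It is proved in Appendix B by a fractional moment argument.

**Proposition 2.** *Split a finite ordered set into $J\ge2$ consecutive blocks of at most $\bar N$ elements each, where $\bar N\ge1$. For $q<p$, let $a(p,q)\ge0$ vanish unless $q$ lies in the block of $p$ or the preceding one. Let $\xi_p\in\{0,1\}$ be random variables that equal one on the first block. Suppose that for some $0<\varepsilon\le1$ and all other $p$,*
$$P(\xi_p=1\mid\xi_q,\ q<p)\le\min\Big\{1-\varepsilon,\ \sum_{q<p}a(p,q)\xi_q\Big\}.\tag{4}$$
*Let $\Gamma$ be the sum of $a(p_0,p_1)\cdots a(p_{r-1},p_r)$ over all chains $p_0>\dots>p_r$ that start in the last block and stop on entering the first. Then*
$$P(\xi_p=1\text{ for some }p\text{ in the last block})\le\sqrt\Gamma\,\Big(1-\frac{\varepsilon}{8\bar N^2}\Big)^{J-1}.$$

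We can now state the first main result.

**Theorem 1.** *Suppose that one of the following conditions holds:*

*(a) $\rho(A)\le1$;*

*(b) all $w_{ij}$ and $b_i$ are nonnegative, $\psi(0)>0$, and $\psi(x)/x$ is nonincreasing on $(0,\infty)$.*

*Then Algorithm 1 returns an exact sample of $N$ on $(-t_0,0]$. Its expected number of random variables and arithmetic operations is polynomial in $n$, $B$ and $t_0$.*

**Proof of Theorem 1.** *Exactness.* Suppose the algorithm stops. We claim that accepted candidates are events of $N$ and rejected ones are not. If this holds before $p$, then (3) gives
$$\psi(x_p^-)-\delta\le\lambda_{i_p}(t_p)\le\psi(x_p^+)+\delta.$$
The test on marks in Step 4 extends the claim to $p$. So the output equals $N$ on $(-t_0,0]$.

*Undecided candidates.* Fix $\ell\ge n+B$, and let $\xi_p$ indicate that $p$ is undecided. Condition on the times and nodes of the candidates. Except with probability $Je^{-c\ell^2}$, each block has at most $\bar N=\lceil6\Lambda\ell^2\rceil$ of them.

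In case (a), $p$ is undecided with probability $(\psi(x_p^+)-\psi(x_p^-))/(2\Lambda)$, given the earlier marks. Hence (4) holds with $\varepsilon=1/2$ and
$$a(p,q)=\frac{A_{i_pi_q}f(t_p-t_q)}{2\Lambda}\,1(t_p-t_q\le\ell).$$
Let $\Sigma_r$ be a sum of $r$ independent variables with density $f$. The multivariate Mecke formula [18] gives
$$E[\Gamma]\le2\Lambda\ell\sum_{r\ge1}(\mathbf 1^\top A^r\mathbf 1)\,P(\Sigma_r\le\ell^8).$$
Markov's inequality for $\exp(-\Sigma_r/\ell^8)$ bounds the probability by $\exp(1-cr/\ell^8)$.

To bound $A^r$, write the Schur form of $A$ as a diagonal matrix plus a strictly triangular one. The first has norm at most one. The second has norm at most the Frobenius norm of $A$, which is at most $Ln2^B$. Products containing $n$ strictly triangular factors vanish, so $\|A^r\|_2\le(1+rLn2^B)^n$. Using $(r+1)^n\le n!\binom{r+n}{n}$, we obtain
$$E[\Gamma]\le Cn\ell\,(1+Ln2^B)^n\,n!\,(C\ell^8)^{n+1}\le e^{C\ell^2}.$$

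In case (b), condition also on the set $\mathcal X$ of candidates that are not rejected. As the weights are nonnegative, $x_p^+$ depends only on the earlier members of $\mathcal X$. The event that $\mathcal X$ equals a given set therefore imposes one fixed inequality on each mark. So the marks of the candidates $p\in\mathcal X$ outside the first block are independent and uniform on $[0,\psi(x_p^+)]$. Given the earlier marks, such a $p$ is undecided with probability
$$1-\frac{\psi(x_p^-)}{\psi(x_p^+)}\le\min\Big\{1-\frac{\psi(0)}\Lambda,\ \frac{x_p^+-x_p^-}{x_p^+}\Big\},$$
where $0/0=0$. Thus (4) holds on $\mathcal X$ with $\varepsilon=\psi(0)/\Lambda$ and
$$a(p,q)=\frac{w_{i_pi_q}f(t_p-t_q)}{x_p^+}\,1(t_p-t_q\le\ell).$$
Since $b_i\ge0$, we have $\sum_qa(p,q)\le1$, and hence $\Gamma\le\bar N$.

In both cases, Proposition 2 shows that the last block contains an undecided candidate with probability at most
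$$Je^{-c\ell^2}+e^{C\ell^2-c\ell^3}\le Ce^{-\ell}.$$

*Running time.* The thresholds $\psi(x_p^\pm)$ do not depend on $u_p$. So for deterministic $\delta'$, the expected number of marks within $\delta'$ of their thresholds is at most $4\delta'nJ\ell$. Also $P(R>e^{\theta\ell/2})\le Cne^{-\theta\ell/2}$. By (3), the tests on labels and marks in round $\ell$ fail with probability at most $C2^Be^{-c\ell}$. The cost of round $\ell$ has second moment polynomial in $\ell$. We conclude by applying the Cauchy–Schwarz inequality to each round and summing. ∎

**Remark 1.** Exact real arithmetic is not essential, since Step 4 leaves a margin. One may read times and marks to $O(\ell)$ digits, enlarge $\delta$ to cover rounding, and fail the round if a comparison of times is unresolved. This adds $C2^Be^{-c\ell}$ to the failure probability. Theorem 1 and the hardness results below thus apply in the same model of computation.

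### 3.2 Perfect Sampling of the Queue

**Corollary 1.** *The classes (a) and (b) of Theorem 1 are tractable.*

**Proof of Corollary 1.** Apply Proposition 1 to $S$ as well, obtaining $R'$. Then
$$N_1(-t,0]-S(-t,0]\le R+R'-(\mu-\Lambda)t/3.$$
So the maximum in (2) is attained by time $t_0=3(R+R')/(\mu-\Lambda)$. Run Algorithm 1 with this $t_0$, evaluate (2), and add up $Q_\infty$ fresh service times. Round $\ell+1$ is needed only if $t_0>\ell$ or a test on labels or marks fails in round $\ell$. Each moment of $t_0$ is polynomial in $n$, so the preceding cost estimate still applies. ∎

## 4 Hardness of Steady-State Simulation

The second main result requires only one point at which the network is allowed to amplify.

**Theorem 2.** *Let $x_*$ be a rational point near which $\psi$ is $C^2$, and suppose $\bar w\,\psi'(x_*)>1$. Then the class of networks satisfying*
$$w_{ij}\ge0,\qquad\sum_jw_{ij}\le\bar w,\qquad b_i\ge x_*-\bar w\,\psi(x_*)\tag{5}$$
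*is hard.*

We reduce from deciding the truth of a quantified Boolean formula
$$\mathsf Q_ks_k\cdots\mathsf Q_1s_1\,F_0(s_1,\dots,s_k),$$
which is PSPACE-complete [26]. After adding dummy variables, we may assume that $k$ is large and that $F_0$ is built from literals by at most $k$ binary conjunctions and disjunctions. Let $F_j(s_{j+1},\dots,s_k)$ be the truth value after $s_1,\dots,s_j$ are quantified. Constants may now depend on $x_*$ and $\bar w$, and $o(1)$ refers to $k\to\infty$.

### 4.1 Building Blocks

Put $\nu=\psi(x_*)$ and $g(y)=\psi(x_*+y)-\nu$. Note that $\nu>0$. Fix a rational $w_0$ with $1/g'(0)<w_0<\bar w$, and let
$$\Delta=k^2,\qquad K=k^{16},\qquad m=k^{70},\qquad M=k^{C_1},$$
where $C_1$ is a large integer. Let $T$ be a horizon with $e^k\le T\le e^{O(k^4)}$.

**Populations.** As in von Neumann's multiplexing [22], each signal is carried by many nodes. A *population* $P$ is a set of nodes with identical inputs. It has $M$ nodes unless stated otherwise. Its *activity* is
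$$y_P(t)=\frac1{|P|}\sum_{i\in P}\int_{(-\infty,t)}f(t-s)\,N_i(ds)-\nu.$$
To give $P$ the *input* $\beta+\sum_Qc_Qy_Q$, with rational $\beta$ and $c_Q\ge0$, we connect each node of $Q$ to each node of $P$ with weight $c_Q/|Q|$. The background input is $x_*+\beta-\nu'\sum_Qc_Q$, where $\nu'$ is rational and within $1/M$ of $\nu$. Then
$$y_P=f*g\Big(\beta+\sum_Qc_Qy_Q\Big)+e_P,\tag{6}$$
where $e_P$ collects the martingale noise and the rounding error. We will always have $\sum_Qc_Q\le w_0$ and $\beta=o(1)$, so (5) holds.

**Gates.** The map $\varphi(y)=g(w_0y)$ is bounded and nondecreasing, with $\varphi(0)=0$ and $\varphi'(0)>1$. Let $y_-<0<y_+$ be its nearest fixed points on either side of zero.

A *gate* has a *drive* $I=a_0+\sum_Qa_Qy_Q$, where $a_Q\ge0$ and $|a_0|+\sum_Qa_Q=O(K)$. It is a chain of $d$ populations. The first has input $I/m$, and each of the others has input $w_0$ times the activity of its predecessor. If $y$ is the last activity, the *output* is $O=(y-y_-)/(y_+-y_-)$. The gate is *on* if $O\ge0.99$ and *off* if $O\le0.01$.

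**Proposition 3.** *There are $d=O(\log k)$, $\tau=O(\log^2k)$ and constants $C_1,c_1$ with the following property. In any network of polynomially many such populations, with probability $1-o(1)$, every gate satisfies on $[-T,0]$:*

1. *Its output lies in $[-0.01,1.01]$ and changes by at most $0.05$ over any interval of length $c_1$.*
2. *It is on at time $t$ if $I\ge1/m$ throughout $[t-\tau,t]$, and off if $I\le-1/m$ throughout $[t-\tau,t]$.*

The proof is in Appendix C. Up to the factor $y_+-y_-$ and a rational rounding of the constant term, we use these drives:

| Gate | Drive |
|---|---|
| OR | $O_1+O_2-1/2$ |
| AND | $O_1+O_2-3/2$, or $O_1+O_2+O_3-5/2$ |
| latch | $O_1+O_2+O-3/2$, where $O$ is its own output |

OR and AND gates compute their usual values with delay at most $\tau$. In particular, an AND gate is off if at each instant of the last $\tau$ units of time some input was off.

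The latch is Muller's C-element [21]. It obeys the following rule, and also the rule with "on" replaced by "off".

**(L)** *If both inputs are on throughout $[t-\tau,t]$, the latch is on at $t$. It stays on for as long as, at every instant, at least one input is on.*

Indeed, once the latch is on, its output is at least $0.9$ for a further time $c_1$. With one input on, its drive is then at least $0.99+0.9-0.01-1.5>0$ during this time, so it remains on. Repeating this step proves (L).

**Filters.** A *source* is a population of $m$ nodes with input zero. Its events form a Poisson process of rate $\nu m$. A *filter* is a chain of $K$ populations with activities $y_1,\dots,y_K$, the first of which is a source. Population $l+1$ has input $c_*y_l$, where $c_*$ is rational and within $1/m$ of $1/g'(0)$. The *signal* of the filter is
$$Z(t)=\frac{y_2(t)+\dots+y_K(t)}{\upsilon},\qquad\upsilon=C_2\sqrt{K/m},$$
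for a large integer $C_2$. We call the interval $((r-1)\Delta,r\Delta]$ *epoch* $r$.

**Proposition 4.** *There are a number $a\in[4,C]$ and, for each filter, a stationary sequence $(Z_r)$ such that:*

1. *$Z_r$ is an increasing function of the source's events in $[r\Delta-K^3,r\Delta)$.*
2. *With $\Phi(z)=a^2z^2/2$, for $1\le z\le200k^2$ and either sign,*
$$e^{-\Phi(z+1)}\le P(\pm Z_r\ge z)\le2e^{-\Phi(z)}.\tag{7}$$
3. *With probability $1-o(1)$, we have $|Z(t)-Z_r|\le1$ for all filters and all $t\in[-T,0]$, where $r$ is the epoch of $t$.*

The proof is in Appendix D. Sequences of different filters are independent, since their sources are. The *comparator* $[Z>z]$ is the gate with drive $\upsilon(Z-z)$.

### 4.2 The Network for a Formula

Define thresholds by
$$z_0^+=100k^2,\qquad z_j^-=z_{j-1}^++20\quad(1\le j\le k+1),\qquad z_j^+=z_j^-+60k\quad(1\le j\le k).$$

Negation is not available, so we represent both values of each variable, as is usual for monotone circuits [10]. For $1\le j\le k$ and $\sigma\in\{0,1\}$, take a separate filter, of *level* $j$, and define the *literal*
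$$X_j^\sigma=\operatorname{latch}\big([Z>z_j^+],\,[Z>-z_j^-]\big).$$
It asserts that $s_j=\sigma$. One more filter, of level $k+1$, gives the gate $E_k=[Z>-z_{k+1}^-]$.

Let $Y_0$ be the circuit for $F_0$, with $X_j^1$ in place of $s_j$ and $X_j^0$ in place of $\neg s_j$. For $1\le j\le k$, define
$$E_{j-1}=E_j\wedge(X_j^0\vee X_j^1),\qquad R_j^\sigma=\operatorname{latch}\big(X_j^\sigma\wedge Y_{j-1}\wedge E_j,\ E_j\big),$$
$$Y_j=\begin{cases}R_j^0\vee R_j^1&\text{if }\mathsf Q_j=\exists,\\ R_j^0\wedge R_j^1&\text{if }\mathsf Q_j=\forall.\end{cases}$$
The triple conjunction is a single gate. The register $R_j^\sigma$ remembers a success with $s_j=\sigma$, and it is erased when a higher variable loses its value.

Finally, node 1 receives the input $c_0y$, where $y$ is the last activity of $Y_k$. The rational constant $0<c_0\le w_0$ is so small that $g$ is strictly increasing on $[c_0y_-,c_0y_+]$. By Assumption 3, the network can be written down in polynomial time, with $g'(0)$ approximated by a difference quotient.

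### 4.3 Correctness of the Reduction

**Proof of Theorem 2.** Put
$$\mathcal T(z)=\lceil e^{\Phi(z)}\rceil,\qquad\mathcal T_j=\mathcal T(z_j^-+4),\qquad T=3\mathcal T_{k+1}\Delta.$$
All arguments of $\Phi$ below lie in $[100k^2,200k^2]$. On this interval,
$$\gamma\le\Phi'\le2\gamma,\qquad\text{where }\gamma=100a^2k^2.\tag{8}$$
Statements about gates are made on the events of Propositions 3 and 4. Since $k\tau=o(\Delta)$, a value passes through $O(k)$ gates in a negligible part of an epoch.

For a filter of level $j$, we classify epochs as follows.

| Epoch $r$ is | if |
|---|---|
| high | $Z_r\ge z_j^++2$ |
| almost high | $Z_r\ge z_j^+-2$ |
| low | $Z_r\le-z_j^--2$ |
| almost low | $Z_r\le-z_j^-+2$ |

By (L), a literal is on from the end of a high epoch until the next almost low epoch begins. It is off from the end of a low epoch until the next almost high epoch begins.

Variables $Z_r$ spaced $K^3$ epochs apart are independent. By (7) and (8), for either sign,
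$$P\big(\pm Z_r<z+2\text{ throughout a given run of }\mathcal T(z+4)\text{ epochs}\big)\le\exp(-e^\gamma/K^3).\tag{9}$$

*Step 1: if the formula is true, then $Y_k$ is on at time 0 with probability $1-o(1)$.*

Call every nonempty run of consecutive epochs *$0$-good*. Call a run *$j$-good* if, for each $\sigma$, it contains a $(j-1)$-good subrun such that:

- the subrun omits the last epoch of the run;
- it immediately follows a high epoch of $X_j^\sigma$;
- it contains no almost low epoch of $X_j^\sigma$.

Let $s=(s_{j+1},\dots,s_k)$ satisfy $F_j(s)=1$. Suppose that $E_k$ and all $X_i^{s_i}$ with $i>j$ are on throughout a $j$-good run. We claim that $Y_j$ is on during the second half of its last epoch.

For $j=0$, the circuit $Y_0$ evaluates $F_0$, and the claim follows. For $j\ge1$, the gate $E_j$ is on from the middle of the first epoch. Take $\sigma$ with $F_{j-1}(\sigma,s)=1$. The literal $X_j^\sigma$ is on throughout the corresponding subrun. By induction, $Y_{j-1}$ is on during the last half epoch of that subrun. By (L), $R_j^\sigma$ turns on and stays on until the run ends. This holds for some $\sigma$ if $\mathsf Q_j=\exists$, and for both if $\mathsf Q_j=\forall$. The claim is proved.

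Let $\ell_j=\mathcal T(z_j^++5)$, and let $\varepsilon_j$ be the probability that a given run of $\ell_j$ epochs is not $j$-good. For each $\sigma$, look for the first high epoch among the first $\mathcal T(z_j^++4)$, and take the next $\ell_{j-1}$ epochs as the subrun. There is room for it, because $\mathcal T(z_j^++4)+\ell_{j-1}<\ell_j$. This choice can fail in three ways.

First, there may be no high epoch, which by (9) has probability at most $e^{-\gamma}$.

Second, the subrun may contain an almost low epoch. By the Harris inequality [18], an increasing and a decreasing event of a Poisson process are negatively correlated. A union bound over pairs of epochs therefore bounds this probability by
$$\mathcal T(z_j^++4)\,\ell_{j-1}\cdot4e^{-\Phi(z_j^++2)-\Phi(z_j^--2)}\le16e^{4\gamma-13\gamma}\le e^{-\gamma}.$$

Third, the subrun may not be $(j-1)$-good. Its position is independent of the filters of lower level, so this has probability at most $\varepsilon_{j-1}$.

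Thus $\varepsilon_0=0$ and $\varepsilon_j\le2\varepsilon_{j-1}+4e^{-\gamma}$, which gives $\varepsilon_k\le2^{k+2}e^{-\gamma}=o(1)$. The gate $E_k$ is on during the last $\ell_k$ epochs before time 0, unless one of the last $\ell_k+1$ is almost low for its filter. That has probability at most $2(\ell_k+1)e^{-\Phi(z_{k+1}^--2)}=o(1)$. The claim with $j=k$ completes Step 1.

*Step 2: conflicting assignments are unlikely.*

Call a literal of level $j$ *warm* in epoch $r$ if one of the epochs $r-\mathcal T_j,\dots,r$ is almost high for it. Otherwise call it *cold*. A *conflict at level $j$* consists of an epoch $r\in(-\mathcal T_{k+1},0]$ and bits $s_j,\dots,s_k$ such that all $X_i^{s_i}$ with $i\ge j$ are warm in $r$, while $X_j^{1-s_j}$ is warm in $r$ or $r-1$.

Given a conflict, round $r$ up to a multiple $r'$ of $\mathcal T_j$. Each literal involved, of level $i$ say, has an almost high epoch in $[r'-2\mathcal T_i,r']$. For fixed $r'$ and fixed bits, these events are independent, with probabilities at most
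$$\pi_i=6\mathcal T_ie^{-\Phi(z_i^+-2)}.$$
There are at most $2\mathcal T_{k+1}/\mathcal T_j$ values of $r'$. So a conflict at level $j$ has probability at most
$$2^{k+1}\frac{\mathcal T_{k+1}}{\mathcal T_j}\,\pi_j\prod_{i=j}^k\pi_i=2^{k+1}\pi_j\prod_{i=j}^k6\mathcal T_{i+1}e^{-\Phi(z_i^+-2)}.$$
By (8), each factor in the last product is at most $12e^{52\gamma}\le e^{53\gamma}$, and $\pi_j\le12e^{-(60k-6)\gamma}$. Summing over $j$, the probability of any conflict is at most
$$k\,2^{k+5}e^{-(7k-6)\gamma}=o(1).$$

*Step 3: if the formula is false, then $Y_k$ is off at time 0 with probability $1-o(1)$.*

Assume there is no conflict. By (9) and a union bound, we may also assume that each filter, of level $j$ say, has a low epoch in every run of $\mathcal T_j$ epochs within $[-2\mathcal T_{k+1},0]$. Then a literal that is cold in an epoch $r\ge-\mathcal T_{k+1}$ is off throughout that epoch. Moreover, the filter of $E_k$ has a low epoch $r_0\in[-\mathcal T_{k+1},-1]$.

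Say that an epoch $r\in(r_0,0]$ *carries* $s=(s_{j+1},\dots,s_k)$ if all $X_i^{s_i}$ with $i>j$ are warm in $r$. As there is no conflict, the opposite literals are then cold in both $r$ and $r-1$. We prove by induction on $j$ that
$$r\text{ carries }s\text{ and }F_j(s)=0\quad\Longrightarrow\quad Y_j\text{ is off throughout epoch }r.\tag{10}$$

For $j=0$, all literals that are false under $s$ are off during epochs $r-1$ and $r$. This gives (10).

For $j\ge1$, let $r_1,\dots,r$ be the longest run of epochs carrying $s$ that ends at $r$. Either $r_1-1=r_0$, or both literals of some level $i>j$ are cold in epoch $r_1-1$. In either case, $E_j$ is off during the second half of epoch $r_1-1$. Both registers of level $j$, and their inputs, are then off during its last quarter.

Take $\sigma$ with $F_{j-1}(\sigma,s)=0$. In each epoch of the run, either $X_j^\sigma$ is cold and hence off, or the epoch carries $(\sigma,s)$ and $Y_{j-1}$ is off by induction. So the gate $X_j^\sigma\wedge Y_{j-1}\wedge E_j$ stays off, and by (L) so does $R_j^\sigma$. This holds for both values of $\sigma$ if $\mathsf Q_j=\exists$, and for at least one if $\mathsf Q_j=\forall$. This proves (10). Taking $j=k$ and $r=0$ completes Step 3.

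*Step 4: the rate of node 1.* Put $\lambda_{(x)}=\nu+g\big(c_0(y_-+x(y_+-y_-))\big)$. Since $\psi$ is bounded, Steps 1 and 3 give
$$\bar\lambda_1\ge\lambda_{(0.99)}-o(1)\ \text{ for true formulas},\qquad\bar\lambda_1\le\lambda_{(0.01)}+o(1)\ \text{ for false ones}.$$
By the choice of $c_0$, we have $\lambda_{(0.01)}<\lambda_{(0.99)}$. ∎

### 4.4 The Classification

**Theorem 3.** *Let $\psi$ and $f$ satisfy Assumptions 1–3.*

1. *Fix $\rho>0$. The class of networks with $\rho(A)\le\rho$ is tractable if $\rho\le1$ and hard if $\rho>1$. In the second case, it remains hard when all weights are nonnegative and every row sum of $A$ is at most $\rho$.*
2. *Suppose $\psi(0)>0$. The class of networks with nonnegative weights and background inputs is tractable if $\psi(x)/x$ is nonincreasing on $(0,\infty)$, and hard otherwise.*

**Proof of Theorem 3.** Tractability is Corollary 1.

For Statement 1, note that $L$ is the essential supremum of $\psi'$. If $\rho>1$, Assumption 1 gives a rational point of smoothness $x_*$ with $\psi'(x_*)>L/\rho$. Apply Theorem 2 with $\bar w=\rho/L$. The row sums of $A$, and hence its spectral radius, are at most $\rho$.

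For Statement 2, suppose the locally Lipschitz function $\psi(x)/x$ is not nonincreasing. Then its derivative is positive at a rational point of smoothness $x_*>0$, that is, $x_*\psi'(x_*)>\psi(x_*)$. Apply Theorem 2 with $\bar w=x_*/\psi(x_*)$. The last condition in (5) becomes $b_i\ge0$. ∎

**Remark 2.** Statement 2 shows that capped linear networks, with $\psi(x)=\min\{\Lambda,(\lambda_0+x)^+\}$ and $\lambda_0>0$, are tractable at every strength of excitation. For the logistic rate $\psi(x)=\Lambda/(1+e^{c-x})$, we have $x\psi'(x)/\psi(x)=x/(1+e^{x-c})$. The class in Statement 2 is then tractable for $c\le2$ and hard for every $c>2$.

## 5 Conclusion

We have located the boundary of efficient steady-state simulation for bounded Hawkes networks and their queues, both in terms of the spectral radius and in terms of the rate function. On one side, exact samples take polynomial expected time. On the other, a constant-accuracy approximation is PSPACE-hard, although the stationary law is unique and the dynamics are monotone.

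These are worst-case results, and we have not optimized the polynomial exponents. It would be useful to find practical block lengths for Algorithm 1, and to decide whether hardness persists for networks of bounded degree. The case $\psi(0)=0$ of the second classification also remains open.

## References

[1] B. Baeumer and C. Kresin. Undecidability of stationarity for signed ReLU Hawkes processes. arXiv:2612.04766.

[2] N. Bhatnagar, A. Bogdanov and E. Mossel. The computational complexity of estimating MCMC convergence time. *RANDOM*, 2011.

[3] J. Blanchet and J. Dong. Perfect sampling for infinite server and loss systems. *Adv. Appl. Probab.* 47, 2015.

[4] L. V. Bogachev, R. Nuermaimaiti and J. Voss. Exact sampling of almost surely finite sequences of independent events. arXiv:2611.36024.

[5] M. Braverman, A. Grigo and C. Rojas. Noise vs computational intractability in dynamics. arXiv:1201.0488.

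[6] P. Brémaud and L. Massoulié. Stability of nonlinear Hawkes processes. *Ann. Probab.* 24, 1996.

[7] X. Chen. Perfect sampling of Hawkes processes and queues with Hawkes arrivals. arXiv:2002.06369.

[8] X. Chen and X. Wang. Perfect sampling of multivariate Hawkes process. arXiv:2007.05940.

[9] L. A. Goldberg and M. Jerrum. The complexity of ferromagnetic Ising with local fields. *Combin. Probab. Comput.* 16, 2007.

[10] L. M. Goldschlager. The monotone and planar circuit value problems are log space complete for P. *SIGACT News* 9, 1977.

[11] E. Goles, P. Montealegre, V. Salo and I. Törmä. PSPACE-completeness of majority automata networks. arXiv:1501.03992.

[12] B. Gonçalves and L. Mauffret. Perfect simulation for interacting Hawkes processes with reset-induced variable length memory. arXiv:2605.13519.

[13] M. W. Hirsch. Systems of differential equations that are competitive or cooperative II. *SIAM J. Math. Anal.* 16, 1985.

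[14] P. Hodara and E. Löcherbach. Hawkes processes with variable length memory and an infinite number of components. arXiv:1410.5235.

[15] M. Huber. Perfect sampling using bounding chains. *Ann. Appl. Probab.* 14, 2004.

[16] W. S. Kendall and J. Møller. Perfect simulation using dominating processes on ordered spaces, with application to locally stable point processes. *Adv. Appl. Probab.* 32, 2000.

[17] M. A. Krasnosel'skii and Ya. B. Rutickii. *Convex Functions and Orlicz Spaces*. Noordhoff, 1961.

[18] G. Last and M. Penrose. *Lectures on the Poisson Process*. Cambridge University Press, 2017.

[19] R. M. Loynes. The stability of a queue with non-independent inter-arrival and service times. *Proc. Cambridge Philos. Soc.* 58, 1962.

[20] J. Møller and J. G. Rasmussen. Perfect simulation of Hawkes processes. *Adv. Appl. Probab.* 37, 2005.

[21] D. E. Muller and W. S. Bartky. A theory of asynchronous circuits. *Proc. Int. Symp. Theory of Switching*, 1959.

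[22] J. von Neumann. Probabilistic logics and the synthesis of reliable organisms from unreliable components. *Automata Studies*, 1956.

[23] T. C. Phi, E. Löcherbach and P. Reynaud-Bouret. Kalikow decomposition for counting processes with stochastic intensity and application to simulation algorithms. arXiv:2104.00495.

[24] J. G. Propp and D. B. Wilson. Exact sampling with coupled Markov chains and applications to statistical mechanics. *Random Structures Algorithms* 9, 1996.

[25] A. Sly. Computational transition at the uniqueness threshold. *FOCS*, 2010.

[26] L. J. Stockmeyer and A. R. Meyer. Word problems requiring exponential time. *STOC*, 1973.

## Appendix A. Proof of Proposition 1

Going backward from zero, split $(-\infty,0]$ into intervals $I_0,I_1,\dots$ with $|I_j|=C(j+1)$. Call the count in $I_j$ *typical* if it is within $\eta|I_j|/2$ of its mean. For large $C$, Chernoff's bound shows that it is atypical with probability at most $q_j=1/(2^{j+2}-1)$.

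Generate this count by inversion from a uniform variable $U_j$, listing the typical values first. It is then typical whenever $U_j\le1-q_j$. Let $\kappa$ be the least index from which this inequality always holds. A telescoping product gives
$$P(\kappa\le j)=\prod_{i\ge j}(1-q_i)=1-2^{-j-1},$$
so $\kappa$ can be sampled directly. Given $\kappa$, the $U_j$ are independent. They are uniform on $(0,1)$ for $j<\kappa-1$, on $(1-q_j,1)$ for $j=\kappa-1$, and on $(0,1-q_j)$ for $j\ge\kappa$. The counts can thus be revealed one at a time, with their points placed uniformly.

Let $R$ be $C'(1+\kappa^2)$ plus the number of points in the first $\kappa$ intervals. All its moments are finite. For large $C'$, it covers the deviation over these intervals, whose total length is $O(\kappa^2)$. The later complete intervals in $(-t,0]$ contribute at most $\eta t/2$. A later incomplete interval contributes $O(1+\sqrt t)\le\eta t/2+O(1)$, and the constant is absorbed in $C'$. ∎

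## Appendix B. Proof of Proposition 2

Let $\mathcal L$ be the last block, and write $U_p=\sum_{q<p}a(p,q)\xi_q$. For $p$ outside the first block, define
$$v(p)=1(p\in\mathcal L)+\sum_{r>p}v(r)a(r,p).$$
Reveal the variables in order, starting with the first block known. When the elements up to $p$ are known, put
$$V=\sum_{q\le p}\xi_q\Big(1(q\in\mathcal L)+\sum_{r>p}v(r)a(r,q)\Big).$$
Initially $V=\Gamma$, and at the end $V=\sum_{q\in\mathcal L}\xi_q$. Revealing $\xi_p$ changes $V$ to $V'=V+v(p)(\xi_p-U_p)$. By (4), $V$ is a nonnegative supermartingale.

Put $D_p=v(p)U_p$, so that $D_p\le V$ just before $p$ is revealed. For $V>0$ we have the identity
$$\sqrt{V'}=\sqrt V+\frac{V'-V}{2\sqrt V}-\frac{(\sqrt{V'}-\sqrt V)^2}{2\sqrt V}.$$
With conditional probability at least $\varepsilon$, we have $V'=V-D_p$. Therefore
$$E[\sqrt{V'}\mid\text{past}]\le\sqrt V-\frac{\varepsilon D_p^2}{8V^{3/2}}.\tag{11}$$

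Condition on the history before one of the blocks $2,\dots,J$, and suppose the current value $V_*$ is positive. Since $a$ does not skip blocks, $V_*$ is the sum of $v(p)a(p,q)\xi_q$ over $p$ in this block and $q$ in the preceding one. So there is an element $p$, already determined, with $D_p\ge V_*/\bar N$ whatever happens in the meantime.

The value of $V$ just before $p$ is positive and has mean at most $V_*$. Jensen's inequality gives $E[V^{-3/2}]\ge V_*^{-3/2}$. By (11), the expectation of $\sqrt V$ at the end of the block is at most $(1-\varepsilon/(8\bar N^2))\sqrt{V_*}$. If $V_*=0$, then $V$ stays zero.

Iterate over the $J-1$ blocks. The final value of $\sqrt V$ is at least one whenever some $\xi_p=1$ in $\mathcal L$, which gives the result. ∎

## Appendix C. Proof of Proposition 3

We use the Orlicz norm $\|\xi\|_e=\inf\{x>0:E[e^{|\xi|/x}]\le2\}$, see [17]. For a process $X$, put
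$$\|X\|=\sup_t\Big\|\sup_{t\le s\le t+1}|X(s)|\Big\|_e.$$
The triangle inequality gives $\|\chi*X\|\le\|\chi\|_1\|X\|$ for integrable $\chi$. Let $H=k^5$. By Markov's inequality,
$$P\Big(\sup_{[-3T,0]}|X|>H\|X\|\Big)\le2(3T+1)e^{-H}.\tag{12}$$
As $\log T=O(k^4)$, we can apply (12) to polynomially many processes at once.

*Noise.* Let $\mathcal M_P$ be the compensated counting measure of population $P$, whose total intensity is at most $\Lambda|P|$. Apply the maximal inequality to its exponential martingales with parameters $\pm|P|^{-1/2}$. The largest absolute increment from the start of a unit interval then exceeds $x\sqrt{|P|}$ with probability at most $2e^{\Lambda-x}$.

Integrate by parts on each unit interval of the past. By Assumption 2, the interval at distance $j$ contributes at most $Ce^{-\theta j}$ times this largest increment. Hence
$$\big\||P|^{-1}f*d\mathcal M_P\big\|\le C/\sqrt{|P|}.\tag{13}$$
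By (12), with probability $1-o(1)$, we have $|e_P|\le\zeta:=CH/\sqrt M$ on $[-3T,0]$ for all populations of size $M$. The activities of these populations and of the sources are also bounded there by $\Lambda+1$.

*Gates.* Choose $h=O(\log M)$ with $2\Lambda\int_h^\infty f\le\zeta$. By (6), $y_P(t)$ is within $2\zeta$ of the interval between the infimum and the supremum of $g(\text{input})$ on $[t-h,t]$.

Put $\tau=dh$, and let $I_-$ and $I_+$ be the infimum and supremum of the drive on $[t-\tau,t]$. The map $\varphi$ is monotone and has Lipschitz constant at most $Lw_0$, with $Lw_0>1$. By induction along the chain, its last activity satisfies
$$\varphi^{d-1}(g(I_-/m))-\epsilon\le y(t)\le\varphi^{d-1}(g(I_+/m))+\epsilon,\qquad\epsilon=2\zeta d(Lw_0)^d,\tag{14}$$
where $\varphi^{d-1}$ denotes the iterate. This estimate is pathwise, so it also holds when the drive depends on the output.

Since $I/m=O(K/m)=o(1)$, the values $g(I_\pm/m)$ lie in $[y_-,y_+]$, which $\varphi$ maps into itself. Near zero, $|\varphi(y)|\ge(1+c)|y|$. Orbits in $(0,y_+)$ increase to $y_+$, and orbits in $(y_-,0)$ decrease to $y_-$. As $|g(\pm m^{-2})|\ge cm^{-2}$, some $d=O(\log k)$ brings $\varphi^{d-1}(g(\pm m^{-2}))$ within $(y_+-y_-)/200$ of $y_\pm$.

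This $d$ does not depend on $M$, and $(Lw_0)^d$ is polynomial in $k$. We may therefore choose $C_1$ so that $\epsilon=o(1)$ and $\zeta\le1/m$. Then (14) gives Statement 2 and the range in Statement 1.

Finally, $f$ has bounded variation, so the convolution in (6) is Lipschitz in time with a constant depending only on $f$ and $\Lambda$. Together with $\zeta=o(1)$, this gives the rest of Statement 1. ∎

## Appendix D. Proof of Proposition 4

Let $\mathcal M$ be the compensated counting measure of the source. Put
$$v_l=m^{-1}f^{*l}*d\mathcal M,\qquad G=\sum_{l=2}^Kf^{*l},\qquad G_0=G\,1_{[0,K^3]},$$
$$V=\sum_{l=2}^Kv_l=m^{-1}G*d\mathcal M,\qquad Z_r=\frac{(G_0*d\mathcal M)(r\Delta)}{\upsilon m}.$$
Statement 1 holds because $G_0\ge0$.

*Kernel estimates.* Since $f$ is bounded and has bounded variation, $G$ is absolutely continuous on $\mathbb R$, and $\|G\|_\infty+\|G'\|_\infty\le CK$. The Fourier transform of $f$ satisfies
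$$|\hat f(\omega)|\le\frac C{1+|\omega|},\qquad|1-\hat f(\omega)|\ge c\min\{1,|\omega|\}.$$
The second bound holds because $f$ is a density with positive finite mean. Since $\hat G=\hat f^2(1-\hat f^{K-1})/(1-\hat f)$, we get
$$|\hat G(\omega)|\le\min\Big\{K,\ \frac C{|\omega|(1+|\omega|)}\Big\}.$$
Plancherel's identity yields $\|G\|_2^2\le CK$ and $\|G'\|_2\le C$.

Let $\mu_f$ be the mean of $f$. Markov's inequality gives $\int_{K^3}^\infty G\le\mu_f/K$ and $\int_0^{2\mu_fK}G\ge(K-1)/2$. Combining the first with the bound on $\|G\|_\infty$, and the second with the Cauchy–Schwarz inequality, we obtain
$$\|G-G_0\|_2\le C,\qquad cK\le\|G_0\|_2^2\le CK.\tag{15}$$

*Statement 2.* Define $a$ so that $\xi=aZ_r$ has variance one, namely $a=C_2\sqrt K/(\sqrt\nu\,\|G_0\|_2)$. By (15), $a\in[4,C]$ if $C_2$ is large enough. For bounded integrable $\chi$,
$$\log E\Big[\exp\int\chi\,d\mathcal M\Big]=\nu m\int(e^\chi-1-\chi).\tag{16}$$
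The integrand that defines $\xi$ is bounded by $C\sqrt{K/m}=Ck^{-27}$. So, uniformly for $|u|=O(k^2)$, we have $\log E[e^{u\xi}]=u^2/2+o(1)$. Differentiating (16) shows that under the exponential tilt by $u$, the variable $\xi$ has mean $u+o(1)$ and variance $1+o(1)$.

Put $x=az$. Chernoff's bound gives $P(\xi\ge x)\le2e^{-x^2/2}$. For the lower bound, tilt by $u=x+2$. By Chebyshev's inequality, $|\xi-u|\le2$ has tilted probability at least $1/2$. Hence
$$P(\xi\ge x)\ge\tfrac12e^{-u(u+2)+u^2/2-o(1)}\ge e^{-(x+4)^2/2}\ge e^{-\Phi(z+1)}.$$
The same argument applies to $-\xi$.

*Statement 3.* We first compare the filter with its linearization. By (12) and (13), with probability $1-o(1)$, the following bounds hold on $[-3T,0]$ for all filters and all $l\le K$:
$$|v_l|\le\alpha:=CH/\sqrt m,\qquad|(f1_{(h,\infty)})*v_l|\le\zeta.$$
For $|y|\le2\alpha$, Taylor's formula gives $|g(c_*y)-y|\le C\alpha^2$. Also $y_1=v_1$, $\zeta\le C\alpha^2$ and $K\alpha=o(1)$.

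Split the convolution in (6) at lag $h$. As long as $|y_l|\le2\alpha$, each step along the filter adds at most $C\alpha^2$ to the error. By induction,
$$|y_l-v_l|\le Cl\alpha^2\le\alpha\quad\text{on }[-3T+lh,0].$$
Summing over $l$ and using $\upsilon=C_2k^{-27}$, we find that on $[-T,0]$,
$$|\upsilon Z-V|\le CK^2\alpha^2=O(k^{-28})=o(\upsilon).$$

It remains to compare $V$ with $\upsilon Z_r$. Formula (16) implies
$$\Big\|\int\chi\,d\mathcal M\Big\|_e\le C\big(\sqrt m\,\|\chi\|_2+\|\chi\|_\infty\big).$$
Apply this with the kernels $G'$ and $G-G_0$. Since $K\le\sqrt m$, both $V'(t)$ and $V(r\Delta)-\upsilon Z_r$ have norm at most $C/\sqrt m$. Integrating $|V'|$ over the epoch gives
$$\Big\|\sup_{t\in\text{epoch }r}|V(t)-\upsilon Z_r|\Big\|_e\le C\Delta/\sqrt m.$$
By the union bound used in (12), with probability $1-o(1)$ these suprema are at most $CH\Delta/\sqrt m=O(k^{-28})=o(\upsilon)$, for all filters and all epochs meeting $[-T,0]$. Together with the preceding estimate, this proves Statement 3. ∎
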